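\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\swapnumbers
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{propose}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Sm}{\operatorname{Sm}}
\newcommand{\SH}{\operatorname{SH}}
\newcommand{\DM}{\operatorname{DM}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\im}{\operatorname{Im}}
\renewcommand{\ker}{\operatorname{Ker}}
\newcommand{\spe}{\operatorname{sp}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\gm}{\mathrm{gm}}
\newcommand{\cl}{\mathrm{cl}}
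\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}
\title{Weil cohomologies in families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an Eilenberg--Steenrod theorem for Weil cohomologies with coefficients in characteristic zero. Consider a (co)homology theory for smooth families of varieties which satisfies base change, the K\"unneth formula, excision, homotopy invariance and stability. It is singular homology if it takes values in sheaves on complex points, $\ell$-adic homology if it takes values in $\ell$-adic sheaves, and de Rham cohomology if it takes values in quasi-coherent complexes. No comparison map is assumed, and the resulting isomorphism is unique. Hence motivic sheaves have only one Betti, $\ell$-adic, Hodge or Nori realization compatible with inverse images. Over a subfield of the complex numbers, the $\T$-motives of any such theory are Nori's motives.
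\end{abstract}
\maketitle

\section*{Introduction}
This paper has two aims. The first is to show that singular, $\ell$-adic and de Rham (co)homology are determined by axioms, provided that the axioms are imposed on families of varieties. The second is to apply this to realization functors and to the $\T$-motives of Barbieri-Viale \cite{BV}.

In \cite{BV} a (co)homology theory is a model of a regular theory $\T$, and Nori's motives are obtained by adding to $\T$ every regular axiom which holds in singular homology. One hope expressed there is that a few geometric axioms, with no reference to a given model, will single out mixed motives. We do not prove this for theories defined over a single field. In that setting it is not even known whether two Weil cohomologies satisfying the Lefschetz theorems define the same homological equivalence. We prove uniqueness for multiplicative theories which vary in families.

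\subsubsection*{Theories in families} Let $k$ be a field, and fix for each smooth $k$-scheme $S$ a tensor category $\cD(S)$ of sheaves on $S$. A \emph{homology theory in families} assigns to each smooth morphism $X\to S$ an object $F(X/S)$ of $\cD(S)$, covariantly in $X$. It commutes with arbitrary base change and turns fibre products into tensor products. It satisfies excision and homotopy invariance, and the reduced homology of $\PP^1$ is invertible (see Definition~\ref{deffam}). The morphism $X\to S$ need not be proper or equisingular. No compatibility with direct images is required, and no degree is prescribed for any class. Our main result is the following (see Theorem~\ref{main}).

\begin{mainthm} Up to a unique isomorphism:
\begin{itemize}
\item[(i)] if $k\subseteq\C$, singular homology is the only theory with values in complexes of sheaves of $\Lambda$-vector spaces on $S(\C)$, for any field $\Lambda$ of characteristic zero;
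\item[(ii)] if $k$ has characteristic zero or is algebraic over a finite field, $\ell$-adic homology is the only theory with values in $D^b_c(S,\Q_\ell)$;
\item[(iii)] if $k$ has characteristic zero, de Rham cohomology is the only contravariant theory, defined over all affine $k$-schemes of finite type, with values in quasi-coherent complexes.
\end{itemize}
\end{mainthm}

So the Betti numbers, homological equivalence, the Lefschetz theorems, the Galois action and the Gauss--Manin connection are all forced by the axioms.

\subsubsection*{Earlier results} The closest result is the comparison theorem of Cisinski and D\'eglise \cite[Thm.~2]{CD}: a \emph{given} morphism of mixed Weil cohomologies is an isomorphism if and only if it is nonzero on $H^1(\G_m)$. That theorem neither produces a morphism nor guarantees this nonvanishing. Drew and Gallauer \cite{DG} show that motivic spectra form the initial coefficient system. Their morphisms are required to commute with direct images along smooth maps, and we show that for the classical targets this is automatic. Ayoub \cite{Ay} identifies the automorphisms of the system of sheaves of geometric origin with the motivic Galois group.

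Bhatt--Lurie--Mathew \cite{BLM}, Mondal \cite{Mo} and Li--Mondal \cite{LM} determine the deformations and endomorphisms of de Rham cohomology in characteristic $p$. Aoki \cite{Ao} describes realizations in terms of ring stacks, and Lahoti--Manam \cite{LaM} embed several known families of theories into the moduli of ring stacks. For the universal Weil cohomologies of \cite{BVK} and \cite{BVM}, the equivalence of all theories with the Lefschetz properties is a hypothesis.

\subsubsection*{The comparison map and the Tate object} The diagonal is a section of $X\times X\to X$, and evaluating a theory on it gives a comparison map $\theta$ with the classical theory (see Section~\ref{families}). This is the tautological map familiar from the stacky approach to cohomology of Simpson and Drinfeld. The difficulty is to show that $\theta$ does not kill the Tate object. Equisingular families are not enough for this (see Remark~\ref{sharp}), and we use a degeneration.

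We first show that the first homology of the universal abelian surface is the classical local system, whatever the theory (see Section~\ref{surfaces}). As in Serre's argument against Weil cohomologies with rational coefficients in characteristic $p$, the constraint comes from isogenies. We then let a curve of genus two degenerate to an elliptic curve $Y$ with two points glued, and we move one of these points (see Section~\ref{degeneration}). A nonzero class of $H^1(Y)$ killed by $\theta$ would give a cycle which is invariant under this motion and has nonzero intersection with another invariant cycle of the degeneration. The classical local system contains no such cycle.

\subsubsection*{Realizations and $\T$-motives} It follows that a tensor functor from motivic sheaves to Betti or $\ell$-adic sheaves which commutes with inverse images is the usual realization. The same holds for mixed Hodge modules and for Nori motivic sheaves. Finally, for $k\subseteq\C$ every theory in families has the same regular theory as rational singular cohomology, so that its $\T$-motives are Nori's motives (see Section~\ref{applications}).

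\section*{Notation} Schemes are separated and of finite type over their base, and $\Sm_S$ is the category of smooth $S$-schemes. Categories are $\infty$-categories, ``tensor'' means symmetric monoidal, and $\un$ is the unit object. Uniqueness means uniqueness up to a contractible space of choices. We write $\SH(S)^\omega$ for compact motivic spectra and $\DM_\gm(k)$ for Voevodsky's geometric motives with rational coefficients. The prime $\ell$ is invertible in $k$. For a scheme $Z$, the functor $Z_\dR$ is given by $Z_\dR(B)=Z(B_\red)$.

\section{Preliminaries on sheaves and motives}\label{prel}

\subsection{Three kinds of sheaves}\label{sheaves}
For a smooth $k$-scheme $S$ we consider one of the following categories $\cD(S)$, with coefficient field $\Lambda$.
\begin{itemize}
\item[(B)] $k\subseteq\C$, the field $\Lambda$ has characteristic zero, and $\cD(S)$ is the derived category of all sheaves of $\Lambda$-vector spaces on $S(\C)$.
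\item[(Et)] $k$ has characteristic zero or is algebraic over $\F_p$, $\Lambda=\Q_\ell$, and $\cD(S)=D^b_c(S,\Q_\ell)$.
\item[(Cr)] $k$ has characteristic zero, $\Lambda=k$, and $\cD(S)$ is the \emph{opposite} of the category of crystals on $S$, that is, of quasi-coherent complexes on $S_\dR$ (see \cite{GR}).
\end{itemize}
These are stable, idempotent complete tensor categories with inverse images. The group $H^n(S)=\Hom(\un,\un[n])$ is singular, $\ell$-adic or de Rham cohomology. In cases (B) and (Et), the inverse image along a smooth morphism $f$ has a left adjoint $f_\sharp$, given on the unit by $f_!f^!\un$. It satisfies base change and the projection formula. Case (Cr) is auxiliary, and we take the opposite category in order to treat the three cases together.

In the rest of Section~\ref{prel} the field $k$ is algebraically closed, and $k=\C$ in case (B). A \emph{local system} is a locally constant sheaf of finite rank, a lisse sheaf, or a vector bundle with an integrable connection, not assumed to be regular. A dualizable object $K$ of $\cD(S)$ has homology local systems $H_i(K)$, which commute with inverse images and satisfy the K\"unneth formula. In case (Cr), $H_i(K)$ is the dual of the $i$-th cohomology sheaf of the crystal. Over a point, $H_i(K)=\Hom(\un[i],K)$.

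\subsection{Specialization}
Let $S$ be a smooth affine surface and $s$ a function whose zero scheme is a smooth connected curve $T$. Put $S^\circ=S\setminus T$. Say that a local system $V$ on $S^\circ$ is \emph{unipotent along $T$} if it is tame (in case (Cr), regular) along $T$ with unipotent monodromy. Its nearby cycles then form a local system $\psi V$ on $T$ with a nilpotent endomorphism $N$. In case (Cr), $\psi V$ is the restriction to $T$ of the canonical extension \cite[II.5]{DeED}, and $N$ is the residue. A pairing $V\otimes V\to\un$ induces a pairing on $\psi V$ for which $N$ is skew. In particular
\begin{equation}\label{orth}
\langle\im N,\ker N\rangle=0.
\end{equation}

\begin{lemma}\label{sp}
Let $K\in\cD(S)$ be dualizable on $S^\circ$, and assume that $V=H_m(K|_{S^\circ})$ is unipotent along $T$. Let $t\in T(k)$. A morphism $\alpha:\un_T[m]\to K|_T$ defines a global section $\spe(\alpha)$ of $\ker N$, and a morphism $\beta:\un[m]\to K_t$ defines an element $\spe(\beta)$ of $\ker N_t$. For any $\xi:K\otimes K\to\un[2m]$, the induced pairing on $(\psi V)_t$ satisfies
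$$\langle\spe(\alpha)_t,\spe(\beta)\rangle=\xi_t(\alpha_t\otimes\beta).$$
\end{lemma}
\begin{proof}
In cases (B) and (Et), let $\cH$ be the $m$-th homology sheaf of $K$ and let $j:S^\circ\to S$ be the inclusion. Then $\alpha$ gives a section of $\cH|_T$ and $\beta$ gives an element of $\cH_t$. The morphism $\cH\to j_*V$ restricts to $\spe:\cH|_T\to(j_*V)|_T=\ker N$. It is compatible with the morphism of sheaves $\cH\otimes\cH\to\Lambda$ induced by $\xi$.

In case (Cr), let $\cE$ be the crystal corresponding to $K$, and let $\widehat R$ be the $s$-adic completion of $R=\cO(S)$. Each map $\Spec R/s^r\to S_\dR$ factors through $T_\dR$. So $\alpha:\cE|_T\to\cO[-m]$ extends to all infinitesimal neighbourhoods of $T$, and gives a horizontal map $\cE(S)\to\widehat R[-m]$. Taking cohomology and inverting $s$, we get a horizontal section of $V\otimes\widehat R[1/s]$. If this section is nonzero and has order $r$ with respect to the canonical extension, its leading coefficient is killed by $r+N$. Hence $r=0$. The value of the section on $T$ is then a horizontal section $\spe(\alpha)$ of $\ker N$. The same construction on a smooth affine curve $L$ meeting $T$ transversally at $t$ gives $\spe(\beta)$.

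We thus have two maps $\cE(L)\to k[[s]][-m]$. Evaluating their tensor product on $\xi$ gives a power series with constant term $\xi_t(\alpha_t\otimes\beta)$. After inverting $s$, this series is the pairing of the two horizontal sections. Its constant term is therefore also $\langle\spe(\alpha)_t,\spe(\beta)\rangle$.
\end{proof}

\subsection{Motivic functors}\label{motfun}
Let $S$ be any noetherian scheme of finite dimension and $\cC$ a stable, idempotent complete tensor category. Call a tensor functor $F:\Sm_S\to\cC$ \emph{motivic} if it has the following properties.
\begin{itemize}
\item \emph{Excision:} $F(\emptyset)=0$, and $F$ sends elementary Nisnevich squares to cocartesian squares.
\item \emph{Homotopy:} $F(\Aff^1_S)\to\un$ is an isomorphism.
\item \emph{Stability:} the cofibre of the map $\un\to F(\PP^1_S)$ given by $\infty$ is $\otimes$-invertible.
\end{itemize}
Motivic functors correspond to exact tensor functors $\SH(S)^\omega\to\cC$ \cite[Cor.~2.39]{Ro}. So they send smooth proper $S$-schemes to dualizable objects \cite[Prop.~2.4.31]{CD2}. If $S=\Spec k$ with $k$ algebraically closed and $\cC$ is $\Q$-linear, they factor through $\DM_\gm(k)$ \cite[\S\S16.1--16.2]{CD2}, in which every object is dualizable. The next lemma is the comparison theorem of \cite{CD} in the form that we need.

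\begin{lemma}\label{criterion}
Let $k$ be algebraically closed and $\cC$ be $\Q$-linear. A tensor transformation between motivic functors $\Sm_k\to\cC$ which is invertible on $\PP^1$ is an isomorphism.
\end{lemma}
\begin{proof}
The transformation is a tensor functor from $\Sm_k$ to the category of arrows of $\cC$. It is motivic, since an isomorphism between invertible objects is an invertible object of this category. So it factors through $\DM_\gm(k)$, and its values are dualizable. A dualizable object of the category of arrows is an isomorphism.
\end{proof}

Let $F:\Sm_k\to\cD(\Spec k)$ be motivic. Put $H^F_i(X)=H_i(F(X))$, and let $H_F^i(X)=\Hom(F(X),\un[i])$ be its dual. The image of $\Q(1)[2]$ is a shift of $\un$. The shift is even, because the symmetry of $\Q(1)[2]^{\otimes2}$ is the identity. Fix an isomorphism
$$F(\Q(1)[2])\cong\un[2m].$$
We do not yet know that $m=1$. We shall use the following consequences of standard facts in $\DM_\gm(k)$ (see \cite{MVW}, and \cite{Ku}, \cite{AEH} for abelian varieties).

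(a) A line bundle on $X$ has a natural class $c_1\in H_F^{2m}(X)$. For a point $y$ of a smooth curve $Y$, the cofibre of $F(Y\setminus y)\to F(Y)$ is $\un[2m]$, and the map from $F(Y)$ to it is $c_1(\cO(y))$.

(b) For a smooth projective connected curve $Y$, the class $[\Delta]=c_1(\cO(\Delta))$ of the diagonal is a perfect pairing on $H^F_*(Y)$. A point of $Y$ gives a decomposition $M(Y)=\Q\oplus M_1(J)\oplus\Q(1)[2]$. The second projection is induced by the Abel--Jacobi map to the Jacobian $J$, and the third is the class of the point.

(c) For an abelian variety $A$ of dimension $g$ we have $M(A)=\bigoplus_i\Sym^iM_1(A)$. The functor $M_1$ is additive, $\Sym^{2g}M_1(A)\cong\Q(g)[2g]$, and $\Sym^{2g+1}M_1(A)=0$. So the homology $V(A)$ of $F(M_1(A))$ is the subspace of $H^F_*(A)$ on which multiplication by $2$ on $A$ acts as $2$. It lies in odd degrees and has dimension $2g$, and the degrees of a homogeneous basis add up to $2mg$.

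\section{Theories in families}\label{families}

\subsection{Axioms}
We return to a general field $k$ as in \S\ref{sheaves}.

\begin{defn}\label{deffam}
A \emph{homology theory in families} with values in $\cD$ is a system of motivic functors
$$\Sm_S\to\cD(S),\qquad X\mapsto F(X/S),$$
natural in the smooth $k$-scheme $S$. That is, it is a morphism between functors from smooth $k$-schemes to tensor categories. We write $F(X)$ for $F(X/\Spec k)$.
\end{defn}

Naturality is the base change axiom, and the tensor structure is the K\"unneth formula. In cases (B) and (Et), the \emph{classical theory} is $F^\cl(X/S)=f_\sharp\un$, where $f:X\to S$.

\begin{defn}\label{defqc}
Let $k$ have characteristic zero. A \emph{quasi-coherent theory} is a system of motivic functors
$$\Sm_A\to D(A)^{op},\qquad X\mapsto E(X/A),$$
natural in the finitely generated $k$-algebra $A$.
\end{defn}

The diagonal makes $E(X/A)$ a commutative algebra. The classical example is $\dR(X/A)=R\Gamma(X,\Omega^\bullet_{X/A})$.

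\begin{thm}\label{main}
In cases {\rm (B)} and {\rm (Et)}, every homology theory in families is uniquely isomorphic to $F^\cl$. In characteristic zero, every quasi-coherent theory is uniquely isomorphic to $\dR$.
\end{thm}

The proof is completed in \S\ref{endproof}.

\begin{remark}\label{sharp}
Hodge cohomology $\bigoplus_iR\Gamma(X,\Omega^i_{X/A})[-i]$ satisfies all the conditions of Definition~\ref{defqc} except homotopy invariance, so this axiom is needed there. Degenerate fibres are needed as well. For families of pairs with a relative normal crossing compactification, the weight-graded local systems of singular homology satisfy base change, the K\"unneth formula and the exactness axioms. They differ from the classical ones, since they have trivial monodromy for the family $(\G_m,\{1,t\})$.
\end{remark}

\subsection{The comparison map for sheaves}\label{compsheaf}
Let $F$ be a theory in case (B) or (Et), and let $f:X\to S$ be smooth. The diagonal gives
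$$\un=F(X/X)\to F(X\times_SX/X)=f^*F(X/S),$$
hence by adjunction a map $\theta:f_\sharp\un\to F(X/S)$.

These maps form a morphism of theories $\theta:F^\cl\to F$, natural in $F$. To see this, regard $F$ as a tensor functor from the category of smooth morphisms to the cartesian fibration of pairs $(S,K)$ with $K\in\cD(S)$. The natural arrow $(X/X)\to(X/S)$ is sent to an arrow $(X,\un)\to(S,F(X/S))$ over $f$. This factors uniquely through the cocartesian arrow $(X,\un)\to(S,f_\sharp\un)$. By base change and the projection formula, these cocartesian arrows are stable under inverse images and products. So the factorization respects all the structure.

\subsection{The comparison map for quasi-coherent theories}\label{compqc}
Let $E$ be a quasi-coherent theory. For a functor $Z$ from finitely generated $A$-algebras to sets, put
\begin{equation}\label{kan}
E(Z/A)=\lim_{(A',B,z)}E(\Spec B/A').
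\end{equation}
Here $A'$ is a finitely generated $A$-algebra, $B$ is a smooth $A'$-algebra, and $z\in Z(B)$. For a smooth $A$-scheme $Z$ this is the given value of $E$. Indeed, the index category has an initial object if $Z$ is affine, and the general case follows by Zariski descent. In the next lemma $Z_\dR$ is formed relative to $A$.

\begin{lemma}\label{nil}
For a smooth $A$-scheme $Z$, the map $E(Z_\dR/A)\to E(Z/A)$ is an isomorphism.
\end{lemma}
\begin{proof}
This is the usual nil-invariance of the singular construction. Let $B[\Delta^\bullet]$ be the simplicial algebra of functions on the algebraic simplices. By the homotopy and K\"unneth axioms, the limit \eqref{kan} does not change if the sets $Z(B)$ are replaced by the spaces $|Z(B[\Delta^\bullet])|$. So it suffices to show that
$$Z(B[\Delta^\bullet])\to Z(B_\red[\Delta^\bullet])$$
is a trivial Kan fibration.

A lifting problem consists of compatible maps to $Z$ from the faces of $\Delta^n_B$ and from $\Delta^n_{B_\red}$. These closed subschemes glue \cite[Tag 0E25]{St}, so we get a map to $Z$ from their union. The union is defined in the affine scheme $\Delta^n_B$ by a nilpotent ideal. Since $Z$ is smooth, the map extends to $\Delta^n_B$.
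\end{proof}

Restricting the limit \eqref{kan} for $Z_\dR$ to the triples with $B=A'$ gives
$$\theta:E(Z/A)\cong E(Z_\dR/A)\to R\Gamma(Z_\dR,\cO)\cong\dR(Z/A).$$
The last isomorphism is Grothendieck's comparison of infinitesimal and de Rham cohomology \cite[\S4]{Gr}. All these maps are maps of commutative algebras, natural in $Z/A$ and in $E$. So $\theta:E\to\dR$ is a morphism of theories, natural in $E$.

\begin{propose}\label{crystal}
A quasi-coherent theory $E$ defines a homology theory in families $F$ in case {\rm (Cr)}. For $S=\Spec R$ smooth, the complex underlying the crystal $F(X/S)$ is $E(X/R)$.
\end{propose}
\begin{proof}
Let $X\to S$ be smooth, and let $x\in S_\dR(A)$. Assign to $(A,x)$ the algebra
$$E(X_\dR\times_{S_\dR}\Spec A\,/A).$$
This is functorial in $(A,x)$ and in $X/S$. As $S$ is smooth, $x$ lifts to some $\tilde x\in S(A)$. The fibre product is then the de Rham functor of $X_{\tilde x}$ relative to $A$. By Lemma~\ref{nil}, the algebra is $E(X_{\tilde x}/A)$. The base change axiom for $E$ now shows that these algebras form a crystal with the stated underlying complex. The construction commutes with base change in $S$ by definition. The other axioms can be checked on underlying complexes, where they are those of $E$.
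\end{proof}

\subsection{Classes in families}\label{classes}
Let $k$ be algebraically closed, with $k=\C$ in case (B), and let $F$ be a theory in any of the three cases. For $X\to S$ smooth, the graph $X\to X\times S$ gives a map from $F(X/S)$ to the inverse image of $F(X)$. So a class $\xi\in H^n_F(X)$ defines a morphism
$$\xi_S:F(X/S)\to\un[n].$$
This construction is multiplicative and natural in $X$. The inverse image of $\xi_S$ along $S'\to S$ is the morphism defined by the restriction of $\xi$ to $X\times_SS'$.

Taking $X=S$ we get a natural ring homomorphism
$$\theta^*:H^*_F(S)\to H^*(S).$$
By construction it is the map induced by $\theta$, both in \S\ref{compsheaf} and for the theories of Proposition~\ref{crystal}.

Let $X=Y\times S$, $a\in H^F_i(Y)$ and $\xi\in H_F^n(Y\times S)$. Write $\xi/a\in H_F^{n-i}(S)$ for the contraction of $\xi$ with $a$. Decomposing $\xi$ by the K\"unneth formula and using multiplicativity, we find that
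\begin{equation}\label{slant}
\bigl(\un_S[i]\xrightarrow{\ a\ }F(Y\times S/S)\xrightarrow{\ \xi_S\ }\un_S[n]\bigr)=\theta^*(\xi/a)\quad\text{in }H^{n-i}(S).
\end{equation}

\section{Abelian surfaces}\label{surfaces}
In this section and in \S\S\ref{stable}--\ref{tate}, the field $k$ is algebraically closed, with $k=\C$ in case (B). We fix a homology theory in families $F$ in any of the three cases.

\subsection{The first homology}
For an abelian scheme $\cA\to S$ the object $F(\cA/S)$ is dualizable. Let $V(\cA)$ be the subsystem of $\bigoplus_iH_i(F(\cA/S))$ on which multiplication by $2$ on $\cA$ acts as $2$. It is a graded local system whose formation commutes with base change. Its fibres are the spaces of \S\ref{motfun}(c). It is an additive functor of $\cA$, as one checks on fibres, so isogenies induce isomorphisms. Let $V^\cl(\cA)$ be the classical local system of first homology: singular, $\ell$-adic, or de Rham with the Gauss--Manin connection.

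\begin{propose}\label{siegel}
Let $\nu\geq3$ be invertible in $k$. Let $M$ be a connected component of the moduli scheme of principally polarized abelian surfaces with full level $\nu$ structure, and let $\cA\to M$ be the universal family. Then $V(\cA)$ is concentrated in degree $m$, and it is isomorphic to $V^\cl(\cA)$ as an ungraded local system.
\end{propose}

The system $V^\cl(\cA)$ is absolutely irreducible (see \cite[IV.5.10]{FC}). Once the isomorphism is known, $V(\cA)$ therefore lies in a single degree, which is $m$ by \S\ref{motfun}(c). We prove the isomorphism in the next two subsections.

\subsection{Characteristic zero}
The following fact is well known.

\begin{lemma}\label{rep}
Let $\rho$ be a $4$-dimensional representation of the abstract group $\Sp_4(\Q)$ over a field of characteristic zero, with $\rho(-1)=-1$. Then $\rho$ is the standard representation.
\end{lemma}
\begin{proof}
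We may assume that the field $\Lambda$ is algebraically closed. A root element $x_\alpha(t)$ is conjugate to $x_\alpha(4t)=x_\alpha(t)^4$. So the eigenvalues of $\rho(x_\alpha(t))$ are roots of unity of order dividing $e=4^{24}-1$, for all $t$. Since $x_\alpha(t)=x_\alpha(t/e)^e$, the element $\rho(x_\alpha(t))$ is unipotent. Its logarithm is additive in $t$, hence $\Q$-linear, and so $\rho(x_\alpha(t))=\exp(tX_\alpha)$.

The Steinberg relations between these matrices are Laurent polynomial identities which hold for rational parameters. They thus hold for all parameters in $\Lambda$. By Steinberg's presentation \cite[\S6, Thm.~8]{Ste}, $\rho$ extends to $\Sp_4(\Lambda)$. The extension is regular on the big cell, hence algebraic. The smallest irreducible algebraic representation on which $-1$ acts as $-1$ is the standard one, and it is the only one of dimension $4$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{siegel} in characteristic zero]
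We shall use only the systems $V$ at all levels and the morphisms induced between them by isogenies. In cases (Et) and (Cr) these countably many data descend to a countable algebraically closed subfield of $k$, which we embed in $\C$. Morphisms of local systems are compatible with extensions of algebraically closed fields of characteristic zero. So it suffices to compare the two local systems over $\C$.

Write $M(\C)=\Gamma(\nu)\backslash\mathfrak H$, where $\mathfrak H$ is the Siegel half space. Let $W$ be the space of horizontal sections of the pullback of $V(\cA)^{an}$ to $\mathfrak H$. It has dimension $4$, and by base change it does not depend on the level.

Let $g\in\Sp_4(\Q)$, and choose an integer $d>0$ with $dg$ integral. On a component $M'$ of sufficiently divisible level, the map $\tau\mapsto g\tau$ is a morphism $g:M'\to M$. The isogenies $dg:\cA_\tau\to\cA_{g\tau}$ form an algebraic isogeny $\cA_{M'}\to g^*\cA$. Applying $V$ and dividing by $d$, we get an operator on $W$. By additivity it does not depend on $d$, and by functoriality we obtain a representation of $\Sp_4(\Q)$. Its restriction to $\Gamma(\nu)$ is the monodromy of $V(\cA)$. The element $-1$ acts trivially on $\mathfrak H$, and it acts on $W$ as $-1$.

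By Lemma~\ref{rep}, $W$ is the standard representation. So the analytic local systems $V(\cA)^{an}$ and $V^\cl(\cA)^{an}$ are isomorphic. This settles case (B). It also settles case (Et), since the topological fundamental group has dense image in the \'etale one.

In case (Cr) we have a horizontal holomorphic isomorphism between two algebraic vector bundles on $M$. The Baily--Borel compactification of $M$ is normal and projective, with boundary of codimension $2$. By Serre's extension theorem \cite{Se} and GAGA, every holomorphic section of an algebraic vector bundle on $M$ is therefore algebraic. So the isomorphism is algebraic.
\end{proof}

\subsection{Positive characteristic}
Here we are in case (Et) and $k=\overline{\F}_p$.

\begin{proof}[Proof of Proposition~\ref{siegel} in characteristic $p$]
Choose a model of $\cA\to M$ over $\F_q$, and let $\Fr:M\to M$ be the corresponding Frobenius $k$-morphism. The relative Frobenius $\cA\to\Fr^*\cA$ is an isogeny. It gives an isomorphism $V(\cA)\cong\Fr^*V(\cA)$, which makes $V(\cA)$ a Weil sheaf \cite[1.1.10]{DeW}. The same construction applies to $V^\cl(\cA)$.

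At a point $x$ over $\F_{q^n}$, the resulting automorphism of either stalk is induced by the Frobenius endomorphism $\pi_x$ of $\cA_x$. Both stalks lie in odd degrees. So on both of them the trace of $\pi_x^r$ is minus the categorical trace of $\pi_x^r$ on $M_1(\cA_x)$. The two Weil sheaves thus have the same Frobenius eigenvalues at all points, and these are $\ell$-adic units.

Over $\overline{\Q}_\ell$, an irreducible Weil sheaf is the twist of an \'etale sheaf by a constant \cite[1.3.4, 1.3.14]{DeW}. For our constituents the constants are units, so the constituents are \'etale sheaves. By Chebotarev's theorem, $V(\cA)$ and $V^\cl(\cA)$ have the same semisimplification. As the latter is absolutely irreducible, they are isomorphic.
\end{proof}

\begin{cor}\label{elliptic}
The integer $m$ is odd. For an elliptic curve $Y$, the space $H^F_*(Y)$ has dimensions $1,2,1$ in degrees $0,m,2m$, and is zero in other degrees.
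\end{cor}
\begin{proof}
Apply Proposition~\ref{siegel} to the fibre $Y\times Y$, and use \S\ref{motfun}(b) and (c).
\end{proof}

\section{Degeneration and uniqueness}\label{degeneration}

\subsection{A family of stable curves}\label{stable}
Fix an elliptic curve $Y$ over $k$, and an integer $\nu\geq3$ invertible in $k$.

\begin{lemma}\label{family}
There are a smooth affine surface $S$, a smooth connected curve $T=\{s=0\}\subset S$, a nonconstant map $\pi:T\to Y\setminus0$, and a stable curve $C\to S$ of genus two, with the following properties.
\begin{itemize}
\item[(i)] Over $S^\circ$ the curve $C$ is smooth and has a section, and its Jacobian $J$ has a full level $\nu$ structure.
\item[(ii)] The restriction $C_T$ is obtained from $Y\times T$ by gluing the zero section to the graph $\Gamma$ of $\pi$.
\item[(iii)] The local system $V^\cl(J)$ is unipotent along $T$, and every global section of $\ker N$ on $T$ lies in $\im N$.
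\end{itemize}
\end{lemma}
\begin{proof}
Gluing $0$ to a variable point defines a map from $Y\setminus0$ to the stack $\overline{\cM}_2$ of stable curves. This stack is smooth, and its boundary is a smooth divisor along the image \cite[Thm.~5.2]{DM}. Choose an \'etale chart $Z$ around a point of the image, with \'etale coordinates $(z_1,z_2,s)$ such that the boundary is $s=0$. The map lifts to $T\to Z$, for some connected $T$ \'etale over $Y\setminus0$.

The fibre product $S=T\times_{\Aff^2}Z$, formed using $(z_1,z_2)$, is a smooth surface. Its divisor $s=0$ is \'etale over $T$ and contains $T$ as a connected component. We remove the other components and pull back the universal curve. This gives (ii). Now extract a $\nu$-th root of $s$, and pass to a connected affine \'etale neighbourhood of the generic point of $T$. By semistability and Abhyankar's lemma we obtain (i).

For (iii), identify $V^\cl(J)$ with the first cohomology of $C$ over $S^\circ$, ignoring Tate twists. By the Picard--Lefschetz formula \cite[Exp.~XV]{SGA7}, the monodromy is unipotent, $\ker N$ is the first cohomology of the fibres of $C_T$, and there is an exact sequence of local systems on $T$
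$$0\to\im N\to\ker N\to H^1(Y)_T\to0.$$
By (ii), $\ker N$ is the first cohomology of the pairs $(Y,\{0,\pi(t)\})$. A class of $H^1(Y)$ lifts to a global section of it exactly when its pullbacks to the zero section and to $\Gamma$ agree in $H^1(T)$, that is, when $\pi^*$ kills it. But $\pi^*:H^1(Y)\to H^1(T)$ is injective, as $\pi$ is nonconstant. This proves (iii) in cases (B) and (Et). Case (Cr) follows from case (B) by the Lefschetz principle and the regularity of the Gauss--Manin connection \cite[II.5, II.7]{DeED}.
\end{proof}

\subsection{The Tate object}\label{tate}

\begin{propose}\label{key}
The map $\theta^*:H^m_F(Y)\to H^m(Y)$ is injective.
\end{propose}
\begin{proof}
Suppose that $\theta^*(\omega)=0$ with $\omega\neq0$. By \S\ref{motfun}(b) we can write $\omega=[\Delta]/a$ with $a\in H^F_m(Y)$, and there is $b\in H^F_m(Y)$ with
\begin{equation}\label{nonzero}
[\Delta](a\otimes b)\neq0.
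\end{equation}
Take the family of Lemma~\ref{family}. Let $U\subset C$ be the locus where $C\to S$ is smooth, and put $K=F(U/S)$. Then $U=C$ over $S^\circ$, while
$$U_T=(Y\times T)\setminus\bigl((0\times T)\sqcup\Gamma\bigr).$$
By base change, $K|_T=F(U_T/T)$ and $K|_{S^\circ}=F(C_{S^\circ}/S^\circ)$. The latter is dualizable. The Abel--Jacobi map identifies $H_m(K|_{S^\circ})$ with $V(J)$, as one checks on fibres. By Proposition~\ref{siegel} we get
\begin{equation}\label{classical}
H_m(K|_{S^\circ})\cong V^\cl(J).
\end{equation}

\emph{The class $a$ lifts to $K|_T$.} By excision, the cofibre of $F(U_T/T)\to F(Y\times T/T)$ is the sum of the cofibres obtained by removing each of the two sections separately. For the zero section, this cofibre is $\un_T[2m]$ by \S\ref{motfun}(a) and base change. The map to it is $[0\times T]_T$, where $[0\times T]$ is the Chern class of that section. Translation by $\pi$ is an automorphism of $Y\times T$ over $T$ which moves the zero section to $\Gamma$. So the second cofibre is also $\un_T[2m]$, and the map to it is $[\Gamma]_T$. We obtain a cofibre sequence
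$$K|_T\to F(Y\times T/T)\xrightarrow{([0\times T]_T,\,[\Gamma]_T)}\un_T[2m]\oplus\un_T[2m].$$
We compute the composite with $a:\un_T[m]\to F(Y\times T/T)$ by \eqref{slant}. The first component vanishes, because $c_1(\cO(0))$ has degree $2m\neq m$. Since $[\Gamma]=(\mathrm{id}\times\pi)^*[\Delta]$, the second component is
$$\theta^*([\Gamma]/a)=\theta^*(\pi^*\omega)=\pi^*\theta^*(\omega)=0.$$
So $a$ lifts to a morphism $\alpha:\un_T[m]\to K|_T$.

\emph{The class $b$ lifts to a fibre.} Choose $t\in T(k)$. The fibre at $t$ of the same cofibre sequence shows that $b$ lifts to $\beta:\un[m]\to K_t$, again because $2m\neq m$.

\emph{The intersection pairing.} The scheme $U\times_SU$ is smooth over $k$, and its diagonal is a divisor. By \S\ref{classes} and the K\"unneth formula, the Chern class of this divisor defines a morphism
$$\xi:K\otimes K=F(U\times_SU/S)\to\un_S[2m].$$
Its fibre $\xi_t$ is the class of the diagonal of $U_t\times U_t$, which is the restriction of $[\Delta]$ from $Y\times Y$. By \eqref{classical} and Lemma~\ref{family}(iii), we may apply Lemma~\ref{sp}. With \eqref{nonzero} it gives
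$$\langle\spe(\alpha)_t,\spe(\beta)\rangle=\xi_t(\alpha_t\otimes\beta)=[\Delta](a\otimes b)\neq0.$$
But $\spe(\alpha)$ is a global section of $\ker N$, so it lies in $\im N$ by Lemma~\ref{family}(iii). And $\spe(\beta)$ lies in $\ker N_t$. This contradicts \eqref{orth}.
\end{proof}

\begin{cor}\label{P1}
We have $m=1$, and $\theta^*:H^*_F(\PP^1)\to H^*(\PP^1)$ is an isomorphism.
\end{cor}
\begin{proof}
By Corollary~\ref{elliptic} and Proposition~\ref{key}, $H^m(Y)$ has dimension at least $2$. So $m=1$, and $\theta^*$ is bijective on $H_F^1(Y)$. Since $\theta^*$ is multiplicative and the classical cup product on $H^1(Y)$ is nonzero, $\theta^*$ is nonzero on the line $H^2_F(Y)$. This line is spanned by the pullback of $c_1(\cO(1))$ under a map $Y\to\PP^1$ of degree $2$. Hence $\theta^*$ is nonzero on the line $H^2_F(\PP^1)$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}\label{endproof}
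It suffices to show that $\theta$ is always an isomorphism. Indeed, $\theta$ is natural in the theory. It is then an isomorphism between the identity functor of the category of theories and a constant functor, so that this category is contractible.

Consider first cases (B) and (Et). Put $k'=\C$ in case (B) and $k'=\bar k$ in case (Et). Since $k$ is perfect, $k'$ is a filtered union of smooth $k$-subalgebras. A smooth family over a smooth $k'$-scheme descends to one of these subalgebras, where it is a smooth family over a smooth $k$-scheme. By base change, the inverse image of the value of $F$ does not depend on this descent. We thus get a theory $F'$ over $k'$, whose comparison map is the inverse image of that of $F$.

By Corollary~\ref{P1} and Lemma~\ref{criterion}, $\theta$ is an isomorphism on $F'(X')$ for every smooth $k'$-scheme $X'$. For $X\to S$ smooth over $k$ and $x\in S(k')$, the stalk of $\theta:f_\sharp\un\to F(X/S)$ at $x$ is the comparison map for the fibre $X_x$. These stalks detect isomorphisms, so $\theta$ is an isomorphism.

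Now let $E$ be a quasi-coherent theory, and let $k'$ be any algebraically closed extension of $k$. A finitely generated $k'$-algebra is a filtered union of finitely generated $k$-algebras. So $E$ extends by base change to a theory $E'$ over $k'$, and $\theta$ extends to a morphism $\phi:E'\to\dR$ of theories over $k'$.

Let $\theta'$ denote the comparison map constructed over $k'$. By Proposition~\ref{crystal}, Corollary~\ref{P1} and Lemma~\ref{criterion}, $\theta'$ is an isomorphism on smooth $k'$-schemes, both for $E'$ and for $\dR$. Naturality gives $\theta'_{\dR}\circ\phi=\theta'_{E'}$. Hence $\phi$ is an isomorphism on smooth $k'$-schemes.

It follows that the cone of $\theta:E(X/A)\to\dR(X/A)$ vanishes after base change to every geometric point of $\Spec A$. Since $A$ is noetherian, the cone is zero \cite[Lemma~2.12]{Ne}. \qed

\section{Realizations and $\T$-motives}\label{applications}

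\subsection{Realization functors}

\begin{cor}\label{real}
In cases {\rm (B)} and {\rm (Et)}, let $R_S:\SH(S)^\omega\to\cD(S)$ be exact tensor functors, natural in the smooth $k$-scheme $S$. Then $R$ is uniquely isomorphic to the Betti, respectively $\ell$-adic, realization. In particular $R$ commutes with $f_\sharp$ for every smooth morphism $f$.
\end{cor}
\begin{proof}
By the universal property recalled in \S\ref{motfun}, such systems correspond to homology theories in families. Apply Theorem~\ref{main}.
\end{proof}

\begin{cor}\label{enriched}
Let $\cD'$ be a system of stable, idempotent complete tensor categories on smooth $k$-schemes, with functors $f_\sharp$ satisfying base change and the projection formula. Assume that it has conservative exact tensor functors $\rho:\cD'(S)\to\cD(S)$, with $\cD$ as in {\rm (B)} or {\rm (Et)}, which commute with inverse images and with $f_\sharp$. Then every homology theory in families with values in $\cD'$ is uniquely isomorphic to $f_\sharp\un$.
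\end{cor}
\begin{proof}
The construction of \S\ref{compsheaf} applies to $\cD'$. For a theory $F$, the image of its comparison map under $\rho$ is the comparison map of $\rho F$, which is an isomorphism by \S\ref{endproof}. Since $\rho$ is conservative, the comparison map of $F$ is an isomorphism. Uniqueness follows from naturality as before.
\end{proof}

This applies to mixed Hodge modules for $k=\C$, and to Nori motivic sheaves \cite{IM} for $k\subseteq\C$, with the enhancements constructed in \cite{Tu}. Thus Deligne's mixed Hodge structure is the only one which varies in families in the sense of Definition~\ref{deffam}. Likewise, Nori motivic sheaves receive exactly one homology theory in families.

\subsection{Nori's motives via theories in families}
Let $k\subseteq\C$. Consider a theory in families in case (B) or (Et), or a quasi-coherent theory. Its restriction to $\Spec k$ extends to $\SH(k)^\omega$. By resolution of singularities, every variety $X$ with a closed subvariety $Y$ defines an object of this category. Taking cohomology of the geometric stalk, we obtain groups $H^n(X,Y)$ and long exact sequences of triples. They form a model $H$ of the cohomology theory $\T^{op}$ of \cite{BV}, which we take on the $\Q$-linear signature. As in \cite{BV}, let $\T^{op}_H$ be the regular theory of this model, and let $\cA[\T^{op}_H]$ be its abelian category of constructible motives.

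\begin{cor}\label{nori}
The theory $\T_H^{op}$ is the regular theory of rational singular cohomology. Hence $\cA[\T^{op}_H]$ is equivalent to Nori's category of effective cohomological motives with rational coefficients.
\end{cor}
\begin{proof}
By Theorem~\ref{main}, $H$ is singular, $\ell$-adic or de Rham cohomology. By the comparison theorems of Artin and Grothendieck, it becomes isomorphic to singular cohomology after an extension of the coefficient field. Extension of coefficients is exact and faithful, so it preserves and reflects the validity of regular sequents. This proves the first assertion. The second follows from the description of Nori's category by the regular theory of singular cohomology (see \cite{BVCL} and \cite[\S4.2]{BV}).
\end{proof}

\begin{remark}
A mixed Weil cohomology over $\C$ is therefore isomorphic to singular cohomology if and only if it extends to a theory in families in case (B). We do not know when such an extension exists for an abstractly given theory. Our argument also does not compare different primes $\ell$ in characteristic $p$. The restriction to algebraic extensions of $\F_p$ in case (Et) is used only in the proof of Proposition~\ref{siegel}.
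\end{remark}

\begin{thebibliography}{99}
\bibitem{AEH} G. Ancona, S. Enright-Ward, A. Huber: On the motive of a commutative algebraic group, \emph{Doc. Math.} 20 (2015).
\bibitem{Ao} K. Aoki: Berkovich $2$-motives and normed ring stacks, arXiv:2603.01877.
\bibitem{Ay} J. Ayoub: Anabelian presentation of the motivic Galois group in characteristic zero, preprint.
\bibitem{BV} L. Barbieri-Viale: $\T$-motives, \emph{J. Pure Appl. Algebra} 221 (2017); arXiv:1602.05053.
\bibitem{BVM} L. Barbieri-Viale: Mixed motives, arXiv:2501.14106.
\bibitem{BVCL} L. Barbieri-Viale, O. Caramello, L. Lafforgue: Syntactic categories for Nori motives, \emph{Selecta Math.} 24 (2018).
\bibitem{BVK} L. Barbieri-Viale, B. Kahn: Universal Weil cohomology, arXiv:2401.14127.
\bibitem{BLM} B. Bhatt, J. Lurie, A. Mathew: Revisiting the de Rham--Witt complex, \emph{Ast\'erisque} 424 (2021).
\bibitem{CD} D.-C. Cisinski, F. D\'eglise: Mixed Weil cohomologies, \emph{Adv. Math.} 230 (2012); arXiv:0712.3291.
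\bibitem{CD2} D.-C. Cisinski, F. D\'eglise: \emph{Triangulated categories of mixed motives}, Springer, 2019.
\bibitem{DeED} P. Deligne: \emph{\'Equations diff\'erentielles \`a points singuliers r\'eguliers}, Lecture Notes in Math. 163, Springer, 1970.
\bibitem{DeW} P. Deligne: La conjecture de Weil II, \emph{Publ. Math. IH\'ES} 52 (1980).
\bibitem{SGA7} P. Deligne, N. Katz: \emph{Groupes de monodromie en g\'eom\'etrie alg\'ebrique} (SGA 7 II), Lecture Notes in Math. 340, Springer, 1973.
\bibitem{DM} P. Deligne, D. Mumford: The irreducibility of the space of curves of given genus, \emph{Publ. Math. IH\'ES} 36 (1969).
\bibitem{DG} B. Drew, M. Gallauer: The universal six-functor formalism, \emph{Ann. K-Theory} 7 (2022).
\bibitem{FC} G. Faltings, C.-L. Chai: \emph{Degeneration of abelian varieties}, Springer, 1990.
\bibitem{GR} D. Gaitsgory, N. Rozenblyum: Crystals and D-modules, \emph{Pure Appl. Math. Q.} 10 (2014).
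\bibitem{Gr} A. Grothendieck: Crystals and the de Rham cohomology of schemes, in \emph{Dix expos\'es sur la cohomologie des sch\'emas}, North-Holland, 1968.
\bibitem{IM} F. Ivorra, S. Morel: The four operations on perverse motives, \emph{J. Eur. Math. Soc.} 26 (2024).
\bibitem{Ku} K. K\"unnemann: On the Chow motive of an abelian scheme, in \emph{Motives}, Proc. Sympos. Pure Math. 55, Part 1, AMS, 1994.
\bibitem{LaM} D. Lahoti, D. Manam: Cohomology theories in the moduli of ring stacks, arXiv:2510.09582.
\bibitem{LM} S. Li, S. Mondal: On endomorphisms of the de Rham cohomology functor, arXiv:2109.04303.
\bibitem{MVW} C. Mazza, V. Voevodsky, C. Weibel: \emph{Lecture notes on motivic cohomology}, AMS, 2006.
\bibitem{Mo} S. Mondal: $\G_a^{\mathrm{perf}}$-modules and de Rham cohomology, arXiv:2101.03146.
\bibitem{Ne} A. Neeman: The chromatic tower for $D(R)$, \emph{Topology} 31 (1992).
\bibitem{Ro} M. Robalo: $K$-theory and the bridge from motives to noncommutative motives, \emph{Adv. Math.} 269 (2015).
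\bibitem{Se} J.-P. Serre: Prolongement de faisceaux analytiques coh\'erents, \emph{Ann. Inst. Fourier} 16 (1966).
\bibitem{St} The Stacks Project, \url{https://stacks.math.columbia.edu}.
\bibitem{Ste} R. Steinberg: \emph{Lectures on Chevalley groups}, Univ. Lecture Ser. 66, AMS, 2016.
\bibitem{Tu} S. Tubach: On the Nori and Hodge realisations of Voevodsky motives, arXiv:2309.11999.
\end{thebibliography}

\end{document}
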